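# A Fast (5/4)OPT + p_max Algorithm for Parallel Task Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Parallel Task Scheduling (PTS), $n$ jobs with given processing times and machine requirements must be scheduled without preemption so as to minimize the makespan. Edler, Jansen, Ohnesorge and Pirotton (2026) gave a combinatorial $O(n\log n)$ algorithm with makespan at most $\frac43\mathrm{OPT}+p_{\max}$ and asked whether the factor $\frac54$ can be reached. We reach it in the same running time, using only sorting and greedy placement. Our guarantee holds even against the optimal *preemptive* makespan. For Multiple Cluster Scheduling (MCS), it yields an equally fast algorithm with the best possible absolute ratio 2 for every number of clusters except $2,3,5,6,9$.

## 1 Introduction

An instance of PTS consists of $m$ identical machines and $n$ jobs. Job $j$ needs $q_j\le m$ machines, not necessarily adjacent, for an uninterrupted period of length $p_j$. A schedule $\sigma$ gives each job a starting time so that at most $m$ machines are in use at any moment. Its height, or makespan, is $h(\sigma)=\max_j(\sigma(j)+p_j)$.

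We write $\mathrm{OPT}$ for the minimum height and $p_{\max}$ for the largest processing time. If jobs may be interrupted and resumed on any machines, the minimum height is $\mathrm{OPT}_{\rm pre}\le\mathrm{OPT}$.

In MCS there are $N$ clusters of $m$ machines each. Every job runs inside one cluster, and the largest height of a cluster is to be minimized.

### 1.1 Related work

List scheduling is a 2-approximation for PTS [4], and Jansen [5] obtained the ratio $\frac32+\varepsilon$. Jansen and Rau [6] achieved $(1+\varepsilon)\mathrm{OPT}+p_{\max}$ in time linear in $n$, plus a term that is doubly exponential or worse in $1/\varepsilon$. As this term rules out actual use, they also gave a simple $O(n\log n)$ algorithm with guarantee $\frac32\mathrm{OPT}+p_{\max}$. Edler et al. [3] improved this to $\frac43\mathrm{OPT}+p_{\max}$.

Strip packing algorithms also produce valid schedules, but the fast ones with small factors have larger additive terms. Examples are $\frac54\mathrm{OPT}+\frac{53}{8}p_{\max}$, where OPT is the optimal packing height [1], and the scheme of Kenyon and Rémila [8], with additive term $O(p_{\max}/\varepsilon^2)$.

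With unit processing times, PTS is Bin Packing and $\mathrm{OPT}_{\rm pre}$ is the value of the configuration LP. Here the asymptotic factors $\frac43$ and $\frac54$ are attainable in linear time [9, 2]. A recent preprint [10] shows that every constant additive error is NP-hard, and that the additive gap of the LP is unbounded. So $\mathrm{OPT}+p_{\max}$ is not attainable in polynomial time unless P = NP. Moreover, $\mathrm{OPT}\le\alpha\,\mathrm{OPT}_{\rm pre}+p_{\max}$ is false for $\alpha$ close enough to 1.

MCS admits no ratio below 2 unless P = NP [11]. The 2-approximation in [6] calls the approximation scheme. The fast algorithms in [3] have ratios $2+O(1/N)$ and $\frac94$.

### 1.2 Our contribution

**Theorem 1.** *There is a deterministic combinatorial algorithm for PTS that uses $O(n\log n)$ arithmetic operations and returns a schedule of height at most*
$$\tfrac54\,\mathrm{OPT}_{\rm pre}+p_{\max}\;\le\;\tfrac54\,\mathrm{OPT}+p_{\max}.$$

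The algorithm does no enumeration and solves no linear program. It attains the factor asked for in [3]. That question is phrased for linear time, whereas our algorithm, like the one in [3], sorts the jobs.

The comparison with $\mathrm{OPT}_{\rm pre}$ does not follow from the scheme of [6]. We know of no earlier bound $\mathrm{OPT}\le\alpha\,\mathrm{OPT}_{\rm pre}+p_{\max}$ with $\alpha<\frac43$, even without an algorithm.

**Theorem 2.** *There is a combinatorial $O(n\log n)$ algorithm for MCS with absolute ratio 2 for every $N\notin\{2,3,5,6,9\}$. For $N=2,3,5,6,9$ its ratios are $\frac94,\frac94,\frac{33}{16},\frac{21}{10},\frac{57}{28}$.*

Several ideas come from earlier work. From [3] we take the plan of building two schedules whose thin ends are pushed into each other, and of measuring deficits. Weighting arguments go back to the analysis of First Fit [7], and matching size classes by thresholds is in the spirit of [9, 2]. Theorem 2 uses the cutting technique of [6].

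## 2 Notation and Preliminaries

We scale so that $p_{\max}=1$ and the available *width* is 1. Thus job $j$ has width $q_j\in(0,1]$.

### 2.1 Notation

For a set of jobs, $P(\cdot)$ is its total processing time. The total area is $A=\sum_jp_jq_j\le\mathrm{OPT}_{\rm pre}$. We use five classes.

| tiny | slim, $\mathcal X$ | small, $\mathcal S$ | medium, $\mathcal M$ | big, $\mathcal B$ |
|---|---|---|---|---|
| $(0,\frac15]$ | $(\frac15,\frac14]$ | $(\frac14,\frac13]$ | $(\frac13,\frac12]$ | $(\frac12,1]$ |

Jobs that are not tiny are *wide*. The set $\mathcal B_0$ contains the big jobs of width at most $\frac23$. A *lane* is a sequence of jobs run one after another. "Widest first" means in order of non-increasing width.

Job $j$ runs during $[\sigma(j),\sigma(j)+p_j)$. For a partial schedule $\sigma$ we use the following notions.

- The *utilization* $q(\sigma,t)$ is the total width running at time $t$.
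- The *count* $c(t)$ is the number of wide jobs running at $t$, with a big job counted twice. If $c(t)\ge4$, then $q(\sigma,t)>\frac45$.
- $\sigma$ *settles at* $L$ if $q(\sigma,L)\le\frac45$ and $q(\sigma,\cdot)$ is non-increasing on $[L,\infty)$.
- The *clipped utilization* is $\bar q(\sigma,t)=\min\{q(\sigma,t),\frac45\}$ for $t\ge0$, and $\frac45$ for $t<0$.

The *ascent* $\operatorname{asc}(f)$ of a step function $f$ is the sum of its upward jumps. Its *descent* is the sum of its downward jumps. We put $\operatorname{asc}(\sigma)=\operatorname{asc}(\bar q(\sigma,\cdot))$. Since $\bar q$ starts at its maximum, its ascent up to and including a time $t$ is at most its descent before $t$.

### 2.2 Preliminaries

A *weighting* assigns a weight $w_j\ge0$ to each wide job so that every set of wide jobs of total width at most 1 weighs at most $\frac54$. Its *value* is $W=\sum_jw_jp_j$. Integrating over an optimal preemptive schedule gives
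$$W\le\tfrac54\mathrm{OPT}_{\rm pre}.$$

The *rate* of a schedule at time $t$ is the total weight running at $t$. Its *deficit* is $D(t)=\int_0^t(1-\text{rate})$. Hence $t-D(t)$ is the weighted work done by time $t$.

The *standard weighting* gives weight $1$ to $\mathcal B\setminus\mathcal B_0$, weight $\frac34$ to $\mathcal B_0$, weight $\frac12$ to $\mathcal M$, and weight $\frac14$ to $\mathcal S\cup\mathcal X$. It is a weighting for the following reasons.

- A job of $\mathcal B\setminus\mathcal B_0$ has at most one wide companion, which is small or slim.
- A job of $\mathcal B_0$ has at most one wide companion, or two that are small or slim.
- Without a big job, at most four wide jobs fit. If two are medium, at most three fit.

**Lemma 3 (balancing).** *Let hosts $\mathcal H$ and guests $\mathcal G$ be sorted by non-decreasing width. Suppose that a compatibility relation between them is preserved when either job is replaced by one that is no wider. In linear time we can find prefixes $\mathcal H'$ and $\mathcal G'$ such that:*

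1. *every host in $\mathcal H'$ is compatible with every guest in $\mathcal G'$;*
2. *no host outside $\mathcal H'$ is compatible with a guest outside $\mathcal G'$;*
3. *$0\le P(\mathcal G')-P(\mathcal H')\le1$.*

*Proof.* Start with $\mathcal H'=\mathcal H$ and $\mathcal G'=\emptyset$. While $P(\mathcal G')<P(\mathcal H')$, consider the last host of $\mathcal H'$ and the first guest outside $\mathcal G'$. If this guest exists and is compatible with the host, add it to $\mathcal G'$. Otherwise remove the host. Each step preserves 1 and 2, and raises $P(\mathcal G')-P(\mathcal H')$ by at most 1. ∎

To *append the slim jobs at $t_0$*, take them widest first. Start each one at the earliest time at which enough width is free, but not before $t_0$ or before the start of its predecessor. Let $L$ be the first time, not before $t_0$ or before any of these starts, at which the utilization is at most $\frac34$.

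**Lemma 4.** *Let $\sigma$ consist of small, medium and big jobs. Suppose that every job starting after $t_0$ is a big job replacing a big job that is at least as wide. Suppose also that, from $t_0$ on, big jobs have width at most $\frac23$ and medium jobs have width at most $\frac38$. After appending the slim jobs at $t_0$:*

*(a) the schedule is feasible and settles at $L$, and on $[t_0,L)$ we have $q>\frac34$ and $c\ge3$;*

*(b) the jumps after $t_0$ contribute at most $\frac1{20}$ to the ascent, and nothing if $c(t_0)\ge4$.*

*Proof.* The utilization of $\sigma$ is non-increasing from $t_0$ on, so a slim job that fits at its start fits throughout. While a slim job waits, less than $\frac14$ is free. A count of at most 2 means utilization at most $\frac34$. This proves (a).

A slim job starting after $t_0$ is no wider than any job that has just completed, and a big job is wider than two slim jobs. This has two consequences. First, an upward jump increases the count, which therefore reaches at least 4. Second, the count does not decrease between $t_0$ and the last slim start. So once the count is at least 4, the function $\bar q$ equals $\frac45$ until no further upward jump is possible. Only the first upward jump can contribute, and it starts above $\frac34$. ∎

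## 3 Algorithm for Parallel Task Scheduling

### 3.1 Outline and Techniques

The *mirror image* of $\sigma$ in $[0,C]$ starts job $j$ at $C-\sigma(j)-p_j$.

**Algorithm 1 (outline).**

1. Distribute the wide jobs over two schedules $\sigma_1,\sigma_2$, and compute a weighting of value $W$ (Sections 3.2–3.4).
2. Put $C=\max\{W,\frac54A\}+1$. Combine $\sigma_1$ with the mirror image of $\sigma_2$ in $[0,C]$.
3. Insert the tiny jobs into $[0,C]$ (Section 3.5).

The first step guarantees the following properties.

**Properties 5.** *There are times $L_1,L_2\ge0$ such that:*

- *(P1) $\sigma_1$ settles at $L_1$ and $\sigma_2$ settles at $L_2$;*
- *(P2) $L_1+L_2\le W$;*
- *(P3) $\operatorname{asc}(\sigma_1)+\operatorname{asc}(\sigma_2)\le\frac15$;*
- *(P4) for every $C\ge W+1$, the schedule $\sigma_1$ and the mirror image of $\sigma_2$ together form a feasible schedule in $[0,C]$.*

A rise in utilization can keep tiny jobs out of the space just before it. The next lemma shows that we can afford a total rise of $\frac45$, and more if there is a free window of length 1. For a schedule in $[0,C]$ with utilization $u$, put $\bar u=\min\{u,\frac45\}$ on $[0,C)$ and $\bar u=\frac45$ elsewhere.

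**Lemma 6.** *Let the wide jobs be scheduled in $[0,C]$, where $C\ge\frac54A+1$, and let $0\le\delta\le\frac15$. Suppose that $u\le1-\delta$ on a subinterval of length 1, and that $\operatorname{asc}(\bar u)\le\frac45+\delta$. Then all tiny jobs can be inserted into $[0,C]$ in time $O(n\log n)$.*

We prove it in Section 3.5.

**Lemma 7.** *Given Properties 5, Algorithm 1 returns a schedule of height at most $\frac54\mathrm{OPT}_{\rm pre}+1$.*

*Proof.* We have $C\le\frac54\mathrm{OPT}_{\rm pre}+1$, and Step 2 is feasible by (P4). It remains to check the hypotheses of Lemma 6.

Let $f=\bar q(\sigma_1,\cdot)$, let $g$ be the reflection of $\bar q(\sigma_2,\cdot)$ under $t\mapsto C-t$, taken right-continuous, and put $F=f+g$. Then $\bar u=\min\{F,\frac45\}$. The ascent of $g$ is the descent of $\bar q(\sigma_2,\cdot)$, which is $\operatorname{asc}(\sigma_2)+\frac45$. So (P3) gives $\operatorname{asc}(F)\le1$.

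The interval $I=[L_1,C-L_2)$ has length at least 1 by (P2), and $F=u$ on $I$ by (P1). Let $u^*=\max\{\frac45,\max_Iu\}$ and $\delta=1-u^*$.

The functions $\bar u$ and $(F-\frac45)^+$ are non-decreasing functions of $F$ whose sum is $F$. Their ascents therefore add up to $\operatorname{asc}(F)$. The second starts at 0 and reaches at least $u^*-\frac45$. Hence
$$\operatorname{asc}(\bar u)\le1-(u^*-\tfrac45)=\tfrac45+\delta.\qquad∎$$

### 3.2 Creating $\sigma_2$

The schedule $\sigma_2$ is built from a set $\mathcal B'$ of big jobs and disjoint sets $\mathcal M',\mathcal M''$ of medium jobs. Every job of $\mathcal B'$ fits next to every job of $\mathcal M'$, and $0\le P(\mathcal M')-P(\mathcal B')\le1$.

Starting at time 0, run $\mathcal B'$ in one lane and $\mathcal M'$ in a second lane, both widest first. Then add the jobs of $\mathcal M''$, widest first, each to the lane that currently ends first. This is feasible because the big jobs end no later than $\mathcal M'$.

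Let $L_2$ be the earlier of the two final lane ends, and write $h_1=h(\sigma_1)$ and $h_2=h(\sigma_2)$.

**Lemma 8.** *We have $h_2-L_2\le1$. The schedule $\sigma_2$ settles at $L_2$ and has utilization at most $\frac12$ from then on. Its ascent is at most $\frac1{15}$, and it is 0 if $\mathcal M'=\emptyset$.*

*Proof.* The lane ends never differ by more than 1. All jobs of $\mathcal M''$ start by $L_2$, and all big jobs end by $L_2$.

Widths decrease along both lanes, except possibly where the second lane passes from $\mathcal M'$ to a job of $\mathcal M''$, of width $s$ say. Just before this moment, the first lane runs a job of width at least $s$. The jump thus starts above $s+\frac13$ and has size less than $s-\frac13$. It contributes at most $\min\{\frac7{15}-s,\,s-\frac13\}^+\le\frac1{15}$. ∎

Let $L_1'$ be the first time from $L_1$ on at which $\sigma_1$ has utilization at most $\frac12$. Given (P1), property (P4) follows from
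$$h_1+L_2\le W+1\quad\text{and}\quad L_1'+h_2\le W+1.\tag{1}$$
Indeed, the two schedules then overlap only at times when each uses width at most $\frac12$.

From now on, $D$ denotes the deficit of $\sigma_1$, and $W_1$ denotes its total weighted work.

**Observation 9.** *Suppose that $\mathcal B'=\mathcal M'=\emptyset$ and that all jobs of $\sigma_2$ have weight $\frac12$. Then $W=W_1+\frac12(L_2+h_2)$. If $D(h_1)\le1$ and $D(L_1')\le\frac12$, then (1) holds. If $D(L_1)\le0$, then (P2) holds.*

*Proof.* Use $t\le W_1+D(t)$ and $0\le h_2-L_2\le1$. ∎

To bound the deficit at the end of $\sigma_1$, we use
$$\pi(t)=\begin{cases}0&t<L_1,\\ \frac14&L_1\le t<L_1',\\ \frac34&L_1'\le t<h_1.\end{cases}$$
Suppose that $L_1$ is the time $L$ of Lemma 4. At any time $t\in[t_0,h_1)$ at which only slim jobs run, the count is at least 4, 3 and 1 in these three ranges. Hence
$$c(t)/4\ge1-\pi(t).\tag{2}$$

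### 3.3 Creating $\sigma_1$: Few Small Jobs

Every construction of $\sigma_1$ begins with the *stack*, a lane containing all big jobs, widest first. It occupies $[0,H)$, where $H=P(\mathcal B)$. The jobs of $\mathcal B_0$ occupy $[H_0,H)$, where $H_0=H-P(\mathcal B_0)$.

**Lemma 10.** *Properties 5 can be achieved if $P(\mathcal S\cup\mathcal X)\le P(\mathcal B_0)$.*

*Proof.* Run $\mathcal S\cup\mathcal X$ in one lane from time $H_0$, widest first, and let $L_1\le H$ be its end.

Apply Lemma 3 with the following input. The hosts are the big jobs starting at or after $L_1$, in reverse stack order. The guests are the medium jobs. Two jobs are compatible if their widths sum to at most 1. Call the prefixes $\mathcal B'$ and $\mathcal M'$. Remove $\mathcal B'$ from the top of the stack to obtain $\sigma_1$, and build $\sigma_2$ with $\mathcal M''=\mathcal M\setminus\mathcal M'$.

Property (P1) is clear. The only possible upward jump of $\bar q(\sigma_1,\cdot)$ is at $H_0$, and it starts above $\frac23$. With Lemma 8, the total ascent is at most $\frac2{15}+\frac1{15}=\frac15$. For (P2) and (P4) we distinguish two cases.

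**Case 1:** $h_1-L_1\le1$. Use the standard weighting. The rate of $\sigma_1$ is at least 1 before $L_1$ and is $\frac34$ afterwards. The rate of $\sigma_2$ is at least 1 before $L_2$ and is $\frac12$ afterwards. Hence $L_1+L_2\le W$ and $h_1+h_2\le W+\frac34$, which gives (1).

**Case 2:** $h_1-L_1>1$. The top job of the remaining stack is a host outside $\mathcal B'$. By Lemma 3, no big job of $\sigma_1$ fits next to a job of $\mathcal M''$.

Give weight $1$ to the big jobs of $\sigma_1$, weight $\frac34$ to $\mathcal B'$, weight $\frac12$ to $\mathcal M''$, weight $\frac14$ to $\mathcal M'$, and weight 0 to all other jobs. At most two jobs of positive weight fit together, so this is a weighting. Its value is
$$W=h_1+\tfrac12(L_2+h_2)-\tfrac14\bigl(P(\mathcal M')-P(\mathcal B')\bigr)\ge h_1+h_2-\tfrac34.$$
This gives (1), and also $L_1+L_2\le h_1-1+h_2\le W$. ∎

**Lemma 11.** *Properties 5 can be achieved if $P(\mathcal S)\le P(\mathcal B_0)<P(\mathcal S\cup\mathcal X)$.*

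*Proof.* Run $\mathcal S$ in one lane from time $H_0$, widest first, until $t_0=H_0+P(\mathcal S)\le H$. Append the slim jobs at $t_0$. This defines $\sigma_1$ and $L_1=L$. Build $\sigma_2$ from $\mathcal M''=\mathcal M$ alone. Then (P1) holds.

The jump at $H_0$ contributes at most $\frac2{15}$ to the ascent, and there is no upward jump strictly between $H_0$ and $t_0$. If $t_0>H_0$, a jump at $t_0$ starts above $\frac34$ and is upward only if $c(t_0)\ge4$. By Lemma 4(b), all jumps after $H_0$ together contribute at most $\frac1{20}$. This proves (P3).

Use the standard weighting. Before $H$, the rate is at least 1 unless a job of $\mathcal B_0$ runs alone. A slim job fits next to every job of $\mathcal B_0$, so this happens only when all small and slim jobs are complete. At such a time $t$, the weighted work done is at least
$$H_0+\tfrac34(t-H_0)+\tfrac14P(\mathcal B_0)\ge t.$$
Thus $D(t)\le0$ for all $t\le H$.

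After $H$ only slim jobs run, and they end by $L_1+1$. By (2), we get $D(L_1)\le0$, $D(L_1')\le\frac14$ and $D(h_1)\le\frac34$. Observation 9 gives (P2) and (P4). ∎

### 3.4 Creating $\sigma_1$: Many Small Jobs

Now assume $P(\mathcal S)>P(\mathcal B_0)$. Small jobs will run next to big jobs and next to pairs of medium jobs. The narrowest ones are reserved for the medium jobs, as far as the stack can spare them.

Number the small jobs $1,\dots,k$ by non-decreasing width. Let $\tau_l$ be the total processing time of the big jobs wider than $1-q_l$. Job $l$ fits next to the stack from time $\tau_l$ on, and $\tau_1\le\dots\le\tau_k\le H_0$. Put
$$e_i=\max_{l\ge i}\,(\tau_l+p_l+\dots+p_k).$$
This is the earliest time at which a gapless lane $i,\dots,k$ next to the stack can end. We have $e_{i+1}\le e_i\le e_{i+1}+1$ and $e_k\le H+1$. Let $r$ be the smallest index with $e_r\le H+1$. If $r>1$, then $e_r>H$.

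**Algorithm 2.**

1. Apply Lemma 3 to the hosts $\mathcal M$ and the guests $1,\dots,r-1$, where $j$ and $l$ are compatible if $2q_j+q_l\le1$. Call the prefixes $\mathcal M^-$ and $\mathcal S^-=\{1,\dots,i-1\}$. Note that $i\le r$.
2. Place the jobs $i,\dots,k$, in this order and without gaps, in a *side lane* ending at $e=\max\{e_i,H\}$. Take out those that start at or after $H$ and call them $\mathcal S^+$.
3. From time $H$ on, run three lanes. If a job of the side lane crosses $H$, it is the first job of lane 3. Keep the lists $\mathcal M^-,\mathcal S^+,\mathcal S^-$ sorted widest first. A free lane takes the first job of the first nonempty list in its order of preference:
   - lane 1 prefers $\mathcal S^-$, then $\mathcal S^+$;
   - lanes 2 and 3 prefer $\mathcal M^-$, then $\mathcal S^+$, then $\mathcal S^-$.

   Lanes that are free simultaneously choose in the order 1, 2, 3.
4. Let $t_0$ be the first time at which a free lane finds no job. Append the slim jobs at $t_0$. This defines $\sigma_1$ and $L_1=L$.
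5. Build $\sigma_2$ from $\mathcal M''=\mathcal M\setminus\mathcal M^-$ alone.

Let $\mu$ be the last completion time in $\mathcal M^-$, and let $E$ be the last completion time in the three lanes. Each is set to $H$ if there is no such job.

If $e=e_i$, fix an index $l^*$ attaining the maximum in $e_i$, and put $\theta=q_{l^*}$. Job $l^*$ is then placed at $\tau_{l^*}\le H_0$ in Step 2. Call the jobs $l^*,\dots,k$ *heavy*. They include $\mathcal S^+$ and the job crossing $H$.

If $e>e_i$, then $r=i=1$ and $e=H$, so Step 3 has no jobs.

**Lemma 12.**

*(a) The side lane is feasible and covers $[H_0,H)$.*

*(b) The jobs of $\mathcal M^-$ have width at most $\frac38$ and cover $[H,\mu)$, and $\mu\le H+P(\mathcal M^-)$.*

*(c) The three lanes are feasible, and all their jobs start by $t_0$.*

*(d) If $E>H+P(\mathcal M^-)+1$, then $i<r$ and some job of $\mathcal S^+$ starts after $\mu$.*

*Proof.* (a) Every job $l\ge i$ is placed at or after $\tau_l$, and the lane ends at or after $H$. If $e=e_i$, it starts by $\tau_{l^*}\le H_0$. Otherwise it starts at $H-P(\mathcal S)<H_0$.

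(b) If $\mathcal M^-\ne\emptyset$, then $\mathcal S^-\neq\emptyset$, and compatibility gives the bound on the widths. Lane 2 works on $\mathcal M^-$ without a break until that list is empty. This gives the other two claims.

(c) Consider the moment at which lane 1 first finds $\mathcal S^-$ empty. If another lane has taken a job from $\mathcal S^-$, then all three lists are empty. Otherwise the time is $H+P(\mathcal S^-)\ge H+P(\mathcal M^-)\ge\mu$. In both cases, lane 1 runs only jobs of $\mathcal S^-$ before $\mu$, and it finds no job only when all lists are empty. The latter also holds for lanes 2 and 3.

Before $\mu$, feasibility follows from the compatibility of $\mathcal M^-$ with $\mathcal S^-$. From $\mu$ on, the lanes contain only small jobs.

(d) While a job of $\mathcal S^-$ waits, lane 1 runs other jobs of $\mathcal S^-$. So $\mathcal S^-$ is complete by $H+P(\mathcal S^-)\le H+P(\mathcal M^-)+1$. The jobs of $\mathcal M^-$ and the job crossing $H$ also end by this time. Hence the job ending at $E$ belongs to $\mathcal S^+$, and it starts after $H+P(\mathcal M^-)\ge\mu$.

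While this job waits, lane 2 runs other jobs of $\mathcal M^-\cup\mathcal S^+$. Therefore $E\le H+P(\mathcal M^-)+P(\mathcal S^+)$, so $P(\mathcal S^+)>1$. This is impossible if $i=r$, since then $e\le H+1$. ∎

Lemma 4 therefore applies, and (P1) holds. No job starts after $L_1$, so $h_1\le L_1+1$. Also, $q>\frac34$ and $c\ge3$ on all of $[H,L_1)$.

**Lemma 13.** $\operatorname{asc}(\sigma_1)\le\frac15$.

*Proof.* First suppose that $e=e_i$. We bound three contributions.

*Jumps up to and including time $H$.* It suffices to bound the descent before $H$. Until the side lane starts, only big jobs wider than $1-\theta$ run, so the descent there is at most $\theta-\frac15$. From then until $H_0$, the utilization exceeds $\frac23+\frac14>\frac45$.

On $[H_0,H)$, the width in the side lane is non-decreasing and at least $\theta$. Let $b(t)$ be the width in the stack, with $b=1$ before time 0. Each downward jump of $\bar q$ in $[H_0,H)$ is at most the simultaneous downward jump of $\min\{\frac45,b(t)+\theta\}$. This function stays at or above $\min\{\frac45,\frac12+\theta\}$. The first contribution is thus at most
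$$\theta-\tfrac15+(\tfrac3{10}-\theta)^+.$$

*Jumps in $(H,t_0]$ after which the count is at most 3.* Regard a slim job starting in such a jump as the next job of a lane that has become free. Widths decrease along each lane, with two possible exceptions: the job that follows the crossing job in lane 3, and the first job of $\mathcal S^+$ in lane 1.

Suppose that $d\in\{1,2\}$ exceptional jobs, each wider than its predecessor, start at time $t$. Let $s$ be their largest width. They lie in $\mathcal M^-\cup\mathcal S^+$, so $s\ge\theta$. Just before $t$, lane 2 runs a job of width at least $s$. The jump therefore starts above $s+\frac12$ and has size less than $d(s-\frac14)$. It contributes at most
$$\min\{\tfrac3{10}-s,\;d(s-\tfrac14)\}^+\le\tfrac d{40}.$$
So these jumps contribute at most $\frac1{20}$ in total, and nothing if $\theta\ge\frac3{10}$.

*All remaining jumps.* These are the jumps after $t_0$ and, if $t_0>H$ and $c(t_0)\ge4$, the jump at $t_0$. The latter starts above $\frac34$. By Lemma 4(b), they contribute at most $\frac1{20}$ together.

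The sum is at most $\frac1{10}+\frac1{20}+\frac1{20}=\frac15$ if $\theta<\frac3{10}$. Otherwise it is at most $\frac2{15}+\frac1{20}<\frac15$.

Now suppose that $e>e_i$. Before the side lane starts, only big jobs wider than $\frac23$ run, and the side lane has width greater than $\frac14$. The first argument bounds the ascent up to $H$ by $\frac2{15}+\frac1{20}$. After $H$, the slim jobs run four at a time until none is waiting, which adds no ascent. ∎

**Lemma 14.** *We can compute a weighting in which all weights are at least $\frac14$, the jobs of $\sigma_2$ have weight $\frac12$, and*
$$D(t)\le0\ \text{ for }t\le\min\{\mu,L_1\},\qquad D(t)\le\tfrac14+\int_0^t\pi\ \text{ for }t\le h_1.$$

*Proof.* On $[H,h_1)$, the count is at least 3, 2 and 1 in the three ranges of $\pi$. So $c(t)/4\ge\frac34-\pi(t)$. From $E$ on, the stronger bound (2) holds.

**Case 1:** $E\le H+P(\mathcal M^-)+1$. Use the standard weighting. By Lemma 12(a), the rate is at least 1 before $H$. Afterwards it equals $(c(t)+c_M(t))/4$, where $c_M$ counts the running medium jobs. For $t\ge H$ we obtain
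$$D(t)\le\int_0^t\pi+\frac14\int_H^{\min\{t,E\}}(1-c_M).$$
For $t\le\mu$ the last integral is non-positive, because $c_M\ge1$ on $[H,\mu)$. For $t\ge\mu$ it is at most $E-H-P(\mathcal M^-)\le1$.

**Case 2:** $E>H+P(\mathcal M^-)+1$. By Lemma 12(d), we have $i<r$, and hence $e=e_i$. Job $i$ is a guest outside $\mathcal S^-$. By Lemma 3, all jobs of $\mathcal M''$ are therefore wider than $(1-q_i)/2\ge(1-\theta)/2$. Use the following weights.

| big, wider than $1-\theta$ | other big | $\mathcal M''$ | $\mathcal M^-$ | heavy | other small, slim |
|---|---|---|---|---|---|
| $1$ | $\frac23$ | $\frac12$ | $\frac5{12}$ | $\frac13$ | $\frac14$ |

We check that a set of wide jobs of total width at most 1 weighs at most $\frac54$.

- A big job of weight 1 has at most one companion. This companion is narrower than $\theta$, so it weighs $\frac14$.
- A big job of weight $\frac23$ has at most one companion, or a slim one together with a small or slim one. The companions weigh at most $\frac7{12}$.
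- Two medium jobs have at most one companion. The weight could exceed $\frac54$ only for two jobs of $\mathcal M''$ and a heavy job, but these do not fit.
- One medium job with at most two small or slim companions weighs at most $\frac76$. Among three companions, at most one is small. The weight could then exceed $\frac54$ only for a job of $\mathcal M''$, a heavy job and two slim jobs. Their width exceeds $\frac{1-\theta}2+\theta+\frac25>1$.
- A set of small and slim jobs has at most four members, and at most three are small.

Before $\tau_{l^*}$, the rate is at least 1. On $[\tau_{l^*},H)$, it is $\frac23+\frac13=1$. On $[H,\mu)$, the list $\mathcal S^+$ is nonempty by Lemma 12(d). All three lanes are therefore busy, and lanes 2 and 3 run medium or heavy jobs. The rate there is at least $\frac5{12}+\frac13+\frac14=1$. Thus $D(t)\le0$ for $t\le\mu$.

Let $t\ge\mu$. For the estimate only, change all weights in $\mathcal M^-\cup\mathcal S^-$ to $\frac13$. Since $\mathcal M^-$ is complete by time $t$, this raises the weighted work done by at most
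$$\tfrac1{12}\bigl(P(\mathcal S^-)-P(\mathcal M^-)\bigr)\le\tfrac1{12}.$$
With the changed weights, the rate is 1 on $[H,t_0)$. On $[t_0,E)$, which has length at most 1, it is at least $c/4+\frac1{12}\ge\frac56-\pi$. From $E$ on, it is at least $1-\pi$. Hence $D(t)\le\frac1{12}+\frac16+\int_0^t\pi$. ∎

Since $h_1\le L_1+1$, Lemma 14 gives $D(L_1')\le\frac12$ and $D(h_1)\le1$. So (P4) holds by Observation 9. Only (P2) may fail, and we repair it by moving a few jobs.

**Lemma 15.** *Properties 5 can be achieved if $P(\mathcal S)>P(\mathcal B_0)$.*

*Proof.* Put $a=W-L_2\ge0$. If $L_1\le a$, we are done. So assume $a<L_1$.

By Observation 9, $W_1=a-\frac12(h_2-L_2)$. The weighted work of $\sigma_1$ after time $a$ is therefore
$$W_1-a+D(a)=D(a)-\tfrac12(h_2-L_2).$$
This is positive, so $D(a)>0$, and Lemma 14 gives $a>\mu$.

Let $\rho$ be the total processing time that remains at time $a$ in $\sigma_1$. All weights are at least $\frac14$ and $D(a)\le\frac14$. Hence
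$$\rho+(h_2-L_2)\le1.\tag{3}$$

Let $j$ be a job with the latest starting time not exceeding $a$. It is small or slim. Otherwise it would be complete by $\mu$, and the jobs running at $a$, which all ran next to $j$, would have total width below $\frac23$. This contradicts $q(\sigma_1,a)>\frac34$.

Let $\mathcal R$ consist of $j$ and all jobs starting after $a$. These are all small or slim. Remove $\mathcal R$ from $\sigma_1$, and run it in one lane, widest first, from time $h_2$ in $\sigma_2$.

Write $t_j$ for the old starting time of $j$. The new $\sigma_1$ has utilization at most $1-q_j<\frac45$ from $t_j$ on, and it settles at $t_j\le a$. The new $\sigma_2$ still settles at $L_2$. Neither ascent has increased. So (P1)–(P3) hold with $t_j$ in place of $L_1$.

For (P4), let $\rho_0=\rho-P(\mathcal R\setminus\{j\})$. In the old $\sigma_1$, all jobs started by time $a$, including $j$, end by $a+\rho_0$. For $C\ge W+1$, inequality (3) gives $C-h_2\ge a+\rho$, where $h_2$ is the old height. The mirrored lane $\mathcal R$ therefore starts at a time
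$$C-h_2-P(\mathcal R)\ \ge\ a+\rho_0-p_j\ \ge\ t_j.$$
It runs narrowest first, so during its first $p_j$ time units its width is at most $q_j$, and it fits. After that, the new $\sigma_1$ has ended. ∎

### 3.5 Adding the Tiny Jobs

We now prove Lemma 6. Let $[a,a+1)\subseteq[0,C)$ be the earliest interval of length 1 on which $u\le1-\delta$. We call it the *window*. Either $a=0$, or $u>1-\delta\ge\frac45$ just before $a$.

A *sweep* of an interval processes a list of jobs with a given deadline. Time moves forward through the interval. The first job of the list is started, and deleted from the list, as soon as it can run feasibly for its whole duration and finish by the deadline.

**Algorithm 3.**

1. Scan the tiny jobs by non-increasing processing time. Start a job at $a$ whenever this keeps the total width of the chosen tiny jobs at most $\delta$.
2. List the other tiny jobs by non-decreasing width. Sweep the window with deadline $C$.
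3. Move a longest remaining job $z$ to the end of the list. Sweep $[a+1,C)$ with deadline $C$, and then $[0,a)$ with deadline $a$.

*Proof of Lemma 6.* Suppose that some job is not placed. Then $z$ is not placed. Put $p=p_z$, and let $\nu(t)$ be the width of the placed tiny jobs running at $t$. Define $\ell(t)=1$ in the window and $\ell(t)=p$ elsewhere, and let
$$\hat u(t)=\max_{t\le t'<t+\ell(t)}\bar u(t').$$

At every time $t\in[0,C)$, some job $y$ with $p_y\le\ell(t)$ heads the list and cannot start. If $y$ would miss the deadline, then $\hat u(t)=\frac45$, because $\bar u=\frac45$ at $C$ and just before $a$. Otherwise, there is a time $t'\in[t,t+p_y)$ with
$$u(t')+\nu(t)>1-q_y.\tag{4}$$
Here we use that, at the time of the test, every placed tiny job running at $t'$ also runs at $t$. If $\hat u(t)<\frac45$, then (4) holds and $u(t')\le\hat u(t)$. Since $q_y\le\frac15$, in all cases
$$\nu(t)\ge\tfrac45-\hat u(t).\tag{5}$$

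On $[a,a+p)$ we claim the strict bound
$$\nu(t)>\tfrac45-\hat u(t)+\delta-q_z.\tag{6}$$
Step 1 rejected $z$, so jobs of length at least $p$ and total width greater than $\delta-q_z$ start at $a$. This proves (6) when $\hat u(t)=\frac45$. When $\hat u(t)<\frac45$, it follows from (4), because $\delta\le\frac15$ and the order of Step 2 gives $q_y\le q_z$.

Integrate (5) outside $[a,a+p)$ and (6) inside it, and add the area $q_zp$ of the unplaced job $z$. This gives
$$A>\tfrac45C+\delta p-\int_0^C(\hat u-\bar u).\tag{7}$$

We bound the integral level by level. For $0\le x<\frac45$, let $\kappa(x)$ be the number of maximal intervals on which $\bar u\le x$. Then $\int_0^{4/5}\kappa(x)\,dx=\operatorname{asc}(\bar u)$.

A time $t$ satisfies $\bar u(t)\le x<\hat u(t)$ exactly when it lies in one of these intervals, at distance less than $\ell(t)$ from its right end. The times at distance less than $p$ have measure at most $p\,\kappa(x)$.

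The other such times lie in the window, at distance in $[p,1)$ from the right end. They have measure at most $1-p$. This is clear if they all belong to one interval. If they belong to several, then the last $p$ time units of the first of these intervals lie in the window and are not among them. Consequently,
$$\int_0^C(\hat u-\bar u)\le p\,\operatorname{asc}(\bar u)+\tfrac45(1-p)\le\tfrac45+\delta p.$$
Now (7) yields $A>\frac45(C-1)$, contradicting $C\ge\frac54A+1$.

For the running time, store the current utilization in a balanced search tree with range addition and range maximum. A job that cannot start at the current time cannot start before the next breakpoint of the utilization. Each test thus places a job or advances to the next breakpoint. There are $O(n)$ tests, each costing $O(\log n)$. ∎

*Proof of Theorem 1.* Lemmas 10, 11 and 15 cover all instances. After sorting, their constructions and weightings take $O(n\log n)$ operations. Apply Lemma 7 and undo the scaling. ∎

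## 4 Extension to Multiple Cluster Scheduling

In this section, $\mathrm{OPT}$ denotes the optimum on $N$ clusters, so $p_{\max}\le\mathrm{OPT}$. We may assume $N\le n$.

*Proof of Theorem 2.* For $N=1$, use list scheduling [4]. Otherwise write $N=3i+1+a$ with $a\in\{0,1,2\}$. Running the clusters of an optimal solution one after another gives a single-cluster schedule of height at most $N\cdot\mathrm{OPT}$. Theorem 1 therefore yields a single-cluster schedule of height $C\le(\frac54N+1)\mathrm{OPT}$. Put
$$T=\max\Bigl\{2p_{\max},\ \frac{C+a\,p_{\max}}{2i+1+a}\Bigr\}.$$

Cover $[0,C]$ by $2i+1$ adjacent intervals of length $T$, followed by $a$ intervals of length $T$ that each overlap their predecessor by $p_{\max}$. Give each interval its own cluster. Assign every job that is contained in some interval to the cluster of one such interval, keeping its relative starting time.

Every other job crosses one of the $2i$ boundaries between adjacent intervals. The jobs crossing one boundary can run simultaneously. One cluster can therefore serve two boundaries within height $2p_{\max}\le T$. In total we use $2i+1+a+i=N$ clusters, and
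$$T\le\max\Bigl\{2,\ \frac{15i+9+9a}{8i+4+4a}\Bigr\}\mathrm{OPT}.$$
The fraction is at most 2 exactly when $i>a$. The remaining cases with $N\ge2$ are $N=2,3,5,6,9$, and substituting gives the stated ratios. ∎

## 5 Open Questions

We do not claim that $\frac54$ is optimal. The best $\alpha$ for which $\mathrm{OPT}\le\alpha\,\mathrm{OPT}_{\rm pre}+p_{\max}$ always holds is greater than 1 by [10] and at most $\frac54$ by Theorem 1. Its value is open.

We have not reached strictly linear running time, and we have not implemented the algorithm. For MCS, our method falls short of ratio 2 for five values of $N$. Finally, the construction relies on jobs being allowed to use non-adjacent machines, so the question in [3] about strip packing is not answered here.
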